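\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\PP{\mathbb P}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\SG#1{\mathbb S_{#1}}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}

\begin{document}
\title{Special plane curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible plane curve is called special if it carries a non-cyclic Galois covering with ramification index two. We prove that a special curve of degree $d$ with nodes and cusps has at least $3(d-2)/2$ cusps, whatever the number of nodes, and that this bound is sharp. In large degree, we classify the special curves with simple singularities that satisfy $\sum(\mu_P-1)<3d$ and $\sum\mu_P<d^2/2$: they are degenerations of envelopes of rational families of lines or conics. The envelopes of conics have $3d-12$ cusps and give arbitrarily large Zariski multiplets of unobstructed curves.
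\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
In \cite{D1}, Degtyarev lists the irreducible sextics with simple singularities that have a symmetry surviving all equisingular deformations. Apart from the curves with two points of type $\bE_8$, every sextic in his list admits a dihedral covering. Thus, these symmetries reflect a more basic property: the smooth part of the double plane is not simply connected. In degree six, this property is studied by means of $K3$-surfaces. One would like to know \emph{which curves of higher degree have it}. This is the case of ramification index two of Zariski's existence problem \cite{Z1}.

A nodal curve has no non-abelian coverings, by Fulton \cite{Fu} and Deligne \cite{De}. Nori \cite{No} extended this to irreducible curves of degree $d$ with $n$ nodes and $k$ cusps, provided that $2n+6k<d^2$. If the number of nodes is unrestricted, this criterion allows about $3d/4$ cusps. For ramification index two, we find the exact threshold, which is twice as large, and describe the curves that appear beyond it.

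\subsection{Special curves}
Throughout, $B\subset\PP^2$ is an irreducible complex curve of degree $d\ge2$ and geometric genus $g$, with simple singularities. Let $\mu=\sum\mu_P$ be its total Milnor number, and let $\kappa$ be the same sum over the singular points other than nodes. We call $B$ \emph{regular} if $\sum(\mu_P-1)<3d$. This is the classical range in which equisingular deformations are unobstructed. It includes all irreducible sextics with two or more singular points, all simple.

We call $B$ \emph{cuspidal} if its singularities are $n$ nodes and $k$ ordinary cusps. Then regularity means that $k<3d$. The Pl\"ucker formulas for the class $d^*$ and the number $\iota\ge0$ of inflection points give
\begin{equation}\label{plucker}
d^*=2d+2g-2-k,\quad \iota=3d+6g-6-2k,\quad d^2-2\mu=3d+2g-2-2k.
\end{equation}

\begin{definition}
A \emph{doubly ramified covering} of $B$ is the Galois covering of $\PP^2$ defined by a finite quotient $G$ of $\pi_1(\PP^2\setminus B)$ in which the meridians have order two. The curve is \emph{special} if it has such a covering with $|G|>2$.

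A \emph{simple covering} of $B$ is a finite morphism $f\colon X\to\PP^2$ of degree $N\ge3$, with $X$ normal and connected, which is unramified outside $B$ and whose monodromy takes the meridians to transpositions. It is \emph{generic} if $B$ is cuspidal and $X$ is smooth.
\end{definition}

If $d$ is even, $B$ is special if and only if the smooth part of its double plane has a nontrivial finite \'etale covering. The monodromy group of a simple covering is $\SG N$, so a curve with a simple covering is special.

An \emph{envelope of lines} (respectively, \emph{of conics}) is the branch curve of a generic covering for which $X$ has a fibration over $\PP^1$ whose general fiber is mapped isomorphically onto a line (respectively, conic). Envelopes of lines are the maximal cuspidal rational curves of Zariski \cite{Z2}. They exist in each even degree $d=2N-2\ge4$, as generic plane sections of the discriminant of binary forms of degree $N$, and have $3(d-2)/2$ cusps.

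\subsection{Principal results}

\begin{theorem}\label{th.bound}
A special cuspidal curve has $k\ge3(d-2)/2$ cusps. Equality holds only for envelopes of lines and for sextics of torus type with six cusps.
\end{theorem}

\begin{theorem}\label{th.list}
There is a constant $d_0$ with the following property. A regular curve of degree $d\ge d_0$ with $\mu<d^2/2$ is special if and only if it can be perturbed to an envelope of lines or conics. For cuspidal curves, one can take $d_0=51$.
\end{theorem}

Here, the perturbation may be trivial. For simple coverings, no condition on $\mu$ is needed.

\begin{theorem}\label{th.simple}
Let $B$ be a cuspidal curve with $\iota>0$ that admits a simple covering. Then $k\ge3d-12$. If, in addition, the covering is generic, $k<3d$, and $d>50$, then $k=3d-12$ and $B$ is an envelope of conics.
\end{theorem}

These theorems are proved in Section~\ref{s.proofs}. Zariski's two sextics with six cusps satisfy $k=3d-12$. The next statement, proved in Section~\ref{s.multiplets}, shows that the number of topological types with this many cusps is unbounded.

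\begin{theorem}\label{th.multi}
Let $r\ge1$, $N\ge4r$, and $d=4N-4$. There are $r$ cuspidal curves $B_1,\dots,B_r$ of degree $d$, each with $3d-12$ cusps and $8(N-2)(N-3)+2r$ nodes, such that no two of the pairs $(\PP^2,B_j)$ are homeomorphic.
\end{theorem}

The Hodge index theorem has been applied to ramification curves by Nori \cite{No}, by Kulikov \cite{Ku}, and, for dihedral coverings, by Tokunaga \cite{To}. We apply it to all ramification curves of a Galois covering at once and combine the result with the theory of finite groups. The proof of Theorem~\ref{th.simple} uses Xiao's method for slope inequalities \cite{Xi}; a related bound for pencils of large genus is due to Lu and Zuo \cite{LZ}. For the geography of branch curves and their classification in small degrees, see Friedman and Leyenson \cite{FL}. Zariski multiplets outside the regular range are found, e.g., in \cite{Ku,FL,D3}.

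We do not obtain the corresponding statements for the whole fundamental group, or for ramification index greater than two; see Conjecture~\ref{conj}.

\subsection{Contents of the paper}
In \S\ref{S.reduction}, we show that a special curve with few singular points other than nodes has a simple covering. In \S\ref{S.proof}, we classify the simple coverings of regular curves and prove the first three theorems. In \S\ref{S.strata}, we construct the multiplets and show that regular cuspidal curves of large degree have no stable symmetries.

\section{The group theoretic reduction}\label{S.reduction}

The aim of this section is Theorems~\ref{th.reduction} and~\ref{th.Fischer}. Only the former depends on the classification of finite simple groups.

\subsection{Local groups}\label{s.local}
A simple singular point $P$ is the discriminant of a finite group $\Gamma\subset GL(2,\C)$ generated by reflections of order two, see \cite{Ba}. Since $\C^2\setminus0$ is simply connected, $\Gamma$ is the local fundamental group modulo the squares of the meridians. The groups, their orders, and the numbers $\nu$ of their mirrors are as follows.
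\[
\begin{array}{c|ccccc}
P&\bA_p&\bD_q&\bE_6&\bE_7&\bE_8\\\hline
\Gamma&\text{dihedral}&G(2q-4,q-2,2)&G_{12}&G_{13}&G_{22}\\
|\Gamma|&2p+2&8q-16&48&96&240\\
\nu&p+1&2q-2&12&18&30
\end{array}
\]
In each case,
\begin{equation}\label{local}
4\nu(\nu-1)/|\Gamma|\le2\mu_P.
\end{equation}
Let $\bar\Gamma$ be the quotient of $\Gamma$ by its center. For $\bD_q$, the reflection $\operatorname{diag}(1,-1)$ is central in $\bar\Gamma$. For $\bE_6$, one has $\bar\Gamma=\SG4$, and all reflections become transpositions. For $\bE_7$, again $\bar\Gamma=\SG4$, but six reflections become double transpositions. For $\bE_8$, the group $\bar\Gamma$ is simple of order $60$.

\subsection{The intersection matrix}
Let $f\colon Y\to\PP^2$ be a doubly ramified covering with group $G$. The images of the meridians form a conjugacy class $D$ of involutions that generates $G$; put $v=|D|$. For $a\in D$, let $R_a$ be the union of the components of $f^{-1}(B)$ fixed pointwise by $a$. The surface $Y$ has quotient singularities, so intersection numbers are defined and the Hodge index theorem holds. Put
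\[
A_{ab}=\frac{4v}{|G|}\,R_a\cdot R_b,\qquad a,b\in D.
\]
This matrix is $G$-invariant. In particular, $s=A_{aa}$ does not depend on $a$.

\begin{lemma}\label{matrix}
The matrix $A$ has the following properties:
\begin{enumerate}
\item $\sum_bA_{ab}=d^2$ and $s\ge d^2-2\mu$;
\item the sum of the $A_{ab}$ over all $b$ not commuting with $a$ is at most $2\kappa$;
\item $A$ is negative semidefinite on $E_0=\{x\in\R^D\mid\sum x_a=0\}$;
\item if $\mu<d^2/2$, then $A_{ab}\ge s\ge1$ for all $a,b\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the pull-back of a line. Then $2\sum R_a\sim dH$ and $H^2=|G|$, which gives the row sums.

At a point $y$ over a singular point $P$, the germ of $Y$ is $\C^2/\Gamma_0$, where $\Gamma_0$ is the kernel of $\Gamma\to G$; it contains no reflections. There are $|G||\Gamma_0|/|\Gamma|$ such points. Distinct curves $R_a$ pull back to unions of disjoint sets of mirrors, so
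\[
\sum_{a\ne b}(R_a\cdot R_b)_y\le\nu(\nu-1)/|\Gamma_0|.
\]
By \eqref{local}, the point $P$ contributes at most $2\mu_P$ to the sum of the off-diagonal entries of a row. This proves (1). If $R_a$ and $R_b$ meet at $y$, then $a$ and $b$ lie in the stabilizer of $y$. Over a node this stabilizer is abelian, and (2) follows.

The numbers $R_a\cdot H$ are positive and equal to each other. Hence (3) is the Hodge index theorem. If $s>0$, all $R_a$ lie in the positive cone, and the same theorem gives $R_a\cdot R_b\ge(R_a^2R_b^2)^{1/2}$. This is (4).
\end{proof}

The \emph{diagram} of $G$ is the graph on $D$ in which two involutions are adjacent if they do not commute. Conjugation by an element of $D$ preserves each of its components. As $D$ is a single class, the diagram is connected. Assume that $|G|>2$, so that $G$ is not abelian. Let $m$ be the valency of the diagram, $\theta=m/v$, and let $\Pi$ be the adjacency matrix divided by $m$.

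\begin{lemma}\label{gap}
If all eigenvalues of $\Pi$ on $E_0$ are at most $1-\lambda$, where $0<\lambda\le1$, then $\lambda\theta d^2\le2\kappa$.
\end{lemma}

\begin{proof}
Both $A$ and $(1-\lambda)I-\Pi$ preserve $E_0$ and the line of constant vectors. On $E_0$, they are semidefinite of opposite signs, so their product has non-positive trace. On the constants, the product is $-\lambda d^2$. By Lemma~\ref{matrix}(2), the total trace is at least $(1-\lambda)vs-2\kappa v/m$. Therefore
\[
\lambda d^2\le 2\kappa/\theta-(1-\lambda)vs .
\]
The lemma will be used, and is asserted, only under the standing assumption $\mu<d^2/2$ of the rest of this section. Then $s>0$, and the last term can be dropped.
\end{proof}

\subsection{Minimal quotients}
Assume that $\mu<d^2/2$ and that $B$ is special. Choose a doubly ramified covering whose group $G$ has the least possible order greater than two. Every proper quotient of $G$ has order at most two.

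\begin{lemma}\label{minimal}
The group $G$ is dihedral of order $2p$ for an odd prime $p$, or almost simple, or a wreath product $T\wr\Z_2$ with $T$ simple and non-abelian.
\end{lemma}

\begin{proof}
A minimal normal subgroup has index at most two. If it is abelian, it is an irreducible module over $\Z_2$, hence cyclic of prime order, and $G$ is dihedral. Otherwise, it is a product of one or two simple groups permuted transitively by $G$. If there is one factor, its centralizer is trivial by minimality. If there are two, an involution $a\in D$ transposes them.
\end{proof}

\begin{theorem}\label{th.reduction}
There is an absolute constant $c>0$ such that every special curve with $\mu<d^2/2$ and $\kappa<cd^{3/2}$ admits a simple covering.
\end{theorem}

\begin{proof}
Assume that $(G,D)$ is not a symmetric group with its class of transpositions. We will show that $\kappa\ge cd^{3/2}$. Since the diagram is connected, Lemma~\ref{gap} bounds $\kappa/d^2$ from below for any given group. Hence we may disregard finitely many groups. If $G$ is dihedral, the diagram is complete, and the lemma applies with $\lambda=1$ and $\theta\ge2/3$. Thus, assume that $G$ has no nontrivial abelian normal subgroup.

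No constituent of $E_0\otimes\C$ is trivial. None is a character of order two, because $a\in D$ lies in its own centralizer. So all constituents are faithful. Let $w$ be the least of their dimensions. As $\operatorname{tr}\Pi^2=1/\theta$, the eigenvalues of $\Pi$ on $E_0$ are at most $(\theta w)^{-1/2}$. Taking $\lambda=1/4$ in Lemma~\ref{gap}, we obtain
\begin{equation}\label{quasi}
\theta d^2\le8\kappa\qquad\text{whenever}\qquad\theta w\ge2.
\end{equation}
By Jordan's theorem, $w\ge8$ for all but finitely many $G$. This settles the case $\theta\ge1/4$.

Let $\theta<1/4$. For $G=T\wr\Z_2$, the number $1-\theta$ is the proportion of solutions of $x^2=1$ in $T$, which is at most $3/4$ in any non-abelian group. Hence $G$ is almost simple. A maximal subgroup containing the centralizer of $a$ does not contain the socle, since the socle and $a$ generate $G$. In the resulting faithful primitive action, $a$ fixes a proportion at least $1-\theta>3/4$ of the points. With finitely many exceptions, an almost simple primitive group containing such an element has alternating socle, see \cite{LS,GM}.

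Thus, $G$ is alternating or symmetric of degree $N\ge8$, so that $w\ge N-1$, and $a$ is a product of $t\ge2$ disjoint transpositions. Let one of them be $(1\,2)$. For a random $b\in D$, the point $x=b(1)$ differs from $1$ and $2$ with probability $2t(N-2)/(N(N-1))$. If $b$ commutes with $a$, then $b(2)=a(x)$; given $x$, this has probability at most $1/(N-3)$. It follows that $\theta\ge2/(N-1)$, and \eqref{quasi} gives $d^2\le4\kappa N$.

On the other hand, $\theta v=m\le2\kappa$ by Lemma~\ref{matrix}(2) and (4). Since $t\ge2$, one has $v\ge c_1N^4$ for an absolute constant $c_1>0$. Hence $c_1N^3\le\kappa$. The two inequalities imply $\kappa\ge cd^{3/2}$.
\end{proof}

\subsection{Cuspidal curves}
A generating class $D$ of involutions is a class of \emph{$3$-transpositions} if the product of any two of them has order at most three. We use Fischer's theorem \cite{Fi}, as stated in \cite[Theorem 5.1 and \S6]{HS}. A finite $3$-transposition group without nontrivial solvable normal subgroups is one of the following:
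\begin{itemize}
\item $\SG N$, $N\ge5$, with $D$ the transpositions up to automorphism;
\item $P\Omega_8^+(2)\rtimes\SG3$ or $P\Omega_8^+(3)\rtimes\SG3$;
\item a group of the table below, taken modulo its center.
\end{itemize}
The groups of the table act on $D$ with rank three, and their diagrams have diameter two. Here, $l=v-m-1$ and $\epsilon=\pm1$.
\[
\begin{array}{l|c|c}
G&l&m\\\hline
O^\epsilon_{2j}(2),\ j\ge3,\ (j,\epsilon)\ne(3,+)&2^{2j-2}-1&2^{2j-2}-\epsilon2^{j-1}\\
Sp_{2j}(2),\ j\ge3&2^{2j-1}-2&2^{2j-1}\\
{}^+\Omega^\epsilon_{2j}(3),\ j\ge3&\frac12(3^{2j-2}-\epsilon3^{j-1})&3^{2j-2}-1\\
{}^+\Omega^\epsilon_{2j+1}(3),\ j\ge3&\frac12(3^{2j-1}+\epsilon3^{j-1})&3^{2j-1}-2\epsilon3^{j-1}-1\\
SU_j(2),\ j\ge4&\frac43(2^{2j-5}-(-2)^{j-3}-1)&2^{2j-3}\\
Fi_{22},\ Fi_{23},\ Fi_{24}&693,\ 3510,\ 31671&2816,\ 28160,\ 275264
\end{array}
\]
In all these cases, $m\ge20$ and $l\le9m/8$.

\begin{theorem}\label{th.Fischer}
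Let $B$ be a cuspidal curve with $\mu<d^2/2$. Then the group of any doubly ramified covering of $B$ is a $3$-transposition group. If $B$ is special but has no simple covering, then
\begin{equation}\label{thirteen}
d^2\le13k-21(d^2-2\mu).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{matrix}(4), any two curves $R_a$, $R_b$ intersect. So $a$ and $b$ lie in the stabilizer of a point, which is $\Z_2$, $\Z_2\times\Z_2$, or $\SG3$. This proves the first statement.

For the second, take $G$ minimal. If it is dihedral, it is $\SG3$ and gives a simple covering. Otherwise, Fischer's theorem applies, by Lemma~\ref{minimal}. The symmetric groups give simple coverings, and the two groups with quotient $\SG3$ are not minimal. Hence $G$ is in the table.

As the rank is three, $A_{ab}$ takes one value $\alpha$ on commuting pairs $a\ne b$ and one value $\beta$ on non-commuting pairs. By Lemma~\ref{matrix}(2), $\beta m\le4k$. Two distinct commuting involutions $a,a'$ have a common neighbor $b$ in the diagram, and the three generate $\SG4$. Let $b'$ be the transposition of this $\SG4$ disjoint from $b$. Lemma~\ref{matrix}(3), applied to $R_a+R_{a'}-R_b-R_{b'}$, gives $\alpha\le2\beta-s$. Therefore
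\[
d^2=s+\alpha l+\beta m\le s+\tfrac98(2\beta-s)m+\beta m\le13k-21s.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th.bound}--\ref{th.simple}}\label{S.proof}

\subsection{Perturbations}
The singular points of a regular curve can be perturbed arbitrarily and independently in the space of curves of degree $d$, see \cite{GK,GLS}. A perturbation $B'$ of $B$ is irreducible, and there is an epimorphism $\pi_1(\PP^2\setminus B)\to\pi_1(\PP^2\setminus B')$ that preserves meridians.

Given a simple covering, call a node or cusp \emph{essential} if its two meridians are mapped to distinct transpositions. The surface $X$ is smooth over essential points. Over an inessential node or cusp, it has one point of type $\bA_1$ or $\bA_2$, respectively.

\begin{lemma}\label{perturb}
A regular curve $B$ with a simple covering can be perturbed to a regular cuspidal curve $B'$ with a generic covering of the same degree. If $B$ is cuspidal, $B'$ is obtained by smoothing its inessential points.
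\end{lemma}

\begin{proof}
It suffices to perturb each singular point, together with the covering, inside a Milnor ball. Each branch of the curve lies in the branch locus of exactly one connected component of the local covering. Translate these components, with their branch curves, by small generic vectors. The new intersection points are essential nodes. Thus, we may assume that the local covering is connected. If its degree is two, we smooth the curve. Otherwise, its group is $\SG3$ or $\SG4$, since the local group is generated by at most three meridians. These groups have trivial center, so the monodromy factors through $\bar\Gamma$.

By Section~\ref{s.local}, the point is $\bA_{3j-1}$ or $\bE_6$. In the former case, the covering extends to the perturbation $y^2=\prod_{i=1}^j(x-x_i)^3$. In the latter, it is the standard $\SG4$-covering of the section $u_2=0$ of the discriminant of $z^4+u_2z^2+u_3z+u_4$, or its cubic resolvent. Both extend to a generic section, whose singularities are $2\bA_2\oplus\bA_1$. Finally, we smooth all inessential points. A point $P$ produces at most $\lfloor\mu_P/2\rfloor\le\mu_P-1$ cusps, so $B'$ is regular.
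\end{proof}

\subsection{The adjoint class}
Consider a simple covering $f$ of a cuspidal curve, and replace $X$ with its minimal resolution. Let $L$ be the pull-back of a line, $K$ the canonical class, and $M=K+L$. The ramification curve has class $K+3L$, so
\begin{equation}\label{degree}
L^2=N,\qquad d=M\cdot L+2N.
\end{equation}

\begin{lemma}\label{formula}
For a generic covering, $3d-k=12\chi(\mathcal O_X)-3M^2$.
\end{lemma}

\begin{proof}
The ramification curve is the normalization of $B$, whence $2g-2=(K+3L)(2K+3L)$. Counting preimages, one finds $c_2(X)=3N+2g-2-k$. Noether's formula then gives $k=12N+9K\cdot L+3K^2-12\chi(\mathcal O_X)$. It remains to use \eqref{degree}.
\end{proof}

\begin{lemma}\label{nef}
The class $M$ is nef unless $(X,L)=(\PP^2,\mathcal O(2))$ or $X$ is a $\PP^1$-bundle whose fibers have $L$-degree one. If the covering is generic and $M$ is not nef, then $\iota=0$; if, moreover, $g=0$, then $B$ is an envelope of lines.
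\end{lemma}

\begin{proof}
Only $(-2)$-curves are orthogonal to $L$, so $M$ is non-negative on all $(-1)$-curves. The first statement follows from the cone theorem. For $(\PP^2,\mathcal O(2))$, one has $d=6$, $k=9$, and $g=1$. In the other case, the ramification curve is a section of the bundle, so the base has genus $g$. Then $M\cdot L=2g-2$ and $M^2=4-4g-N$, whence $d=2N+2g-2$ and $k=3d-3N$. In both cases, \eqref{plucker} gives $\iota=0$.
\end{proof}

\begin{lemma}\label{pencil}
Let $F$ be an irreducible general member of a pencil on $X$. If $L\cdot F\le2$, then $f$ maps $F$ birationally onto a line or a conic.
\end{lemma}

\begin{proof}
Otherwise, $F$ is a double covering of a line, and $f$ factors through a map of degree two onto the surface ruled by these lines. This contradicts the primitivity of $\SG N$.
\end{proof}

\begin{lemma}\label{conics}
Assume that $p_g(X)=q(X)=0$, that $M$ is nef, $M^2=0$, and $M\cdot L>0$. Then $X$ has a fibration over $\PP^1$ whose general fiber is mapped isomorphically onto a conic.
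\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(M)\ge1+M\cdot L/2\ge2$. The moving part $Z$ of $|M|$ satisfies $0\le Z^2\le M\cdot Z\le M^2=0$. Hence it defines a fibration, whose base is $\PP^1$ since $q=0$. A general fiber $F$ has $K\cdot F=-L\cdot F<0$. So $F\cong\PP^1$ and $L\cdot F=2$, and Lemma~\ref{pencil} applies.
\end{proof}

\subsection{A slope inequality}
From now on, the covering is generic.

\begin{proposition}\label{slope}
If $p_g=p_g(X)>0$, then $M^2\ge4p_g$. If, in addition, $M^2\le4p_g+3$, then $d\le37$.
\end{proposition}

\begin{proof}
Let $h\ge0$ be the largest integer with $|K-hL|\ne\varnothing$. For $0\le i\le h$, let $Z_i$ be the moving part of $|K-iL|$, and put $Z_{-1}=M$. All these classes are nef. As $|Z_i+L|$ has no fixed components, $Z_{i-1}-Z_i-L$ is effective. Writing $\delta_i=Z_i\cdot L$, we obtain
\begin{equation}\label{steps}
\delta_{i-1}\ge\delta_i+N,\qquad
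Z_{i-1}^2-Z_i^2=(Z_{i-1}+Z_i)(Z_{i-1}-Z_i)\ge\delta_{i-1}+\delta_i.
\end{equation}
In particular, $\Delta=\delta_{-1}-\delta_h-(h+1)N$ is non-negative.

Let $C$ be the preimage of a general line and $\gamma$ its genus, so that $K_C=M|_C$ and $2\gamma-2=\delta_{-1}\ge(h+1)N$. The map $C\to\PP^1$ has monodromy group $\SG N$. If $C$ is hyperelliptic, the Castelnuovo--Severi inequality gives $\gamma\le N-1$. Hence $C$ is not hyperelliptic if $h\ge1$ or $N=3$.

Let $\rho_i\ge1$ be the rank of the restriction of $H^0(K-iL)$ to $C$. Then $\sum_{i=0}^h\rho_i=p_g$ and $\rho_i\le h^0(Z_i|_C)$. For $i\ge0$, the divisor $K_C-Z_i|_C$ is effective and nonzero. By Clifford's theorem, $c_i=\delta_i-2\rho_i+2\ge0$, and $c_i\ge1$ if $\delta_i>0$ and $C$ is not hyperelliptic. In particular, $c_i\ge1$ for $i<h$. Summing \eqref{steps} over $0\le i\le h$, we get $M^2\ge Z_h^2+\delta_{-1}-\delta_h+2\sum_{i=0}^h\delta_i$, whence
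\begin{equation}\label{main}
M^2-4p_g\ge(h+1)(N-4)+2h+2c_h+Z_h^2+\Delta.
\end{equation}
The right hand side can be negative only if $N=3$ and $h=c_0=\Delta=0$. In that case $\delta_0=0$ and $2\gamma-2=3$, which is absurd. This proves the first statement.

Now let $M^2-4p_g\le3$. Then \eqref{main} implies $2c_h+Z_h^2+\Delta\le4$. It also implies that $N=3$, $h\le4$, or $N=4$, $h\le1$, or $N\le7$, $h=0$; thus, $(h+3)N\le21$. By the choice of $h$, one has $\rho_h=h^0(Z_h)$. If $|Z_h|$ maps $X$ onto a surface, then $\rho_h\le Z_h^2+2\le6$. If it is composed of a pencil, then $\delta_h\ge3(\rho_h-1)$ by Lemma~\ref{pencil}, as $X$ is not ruled; so $\rho_h\le c_h+1\le3$. In all cases $\delta_h\le12$, and $d=\delta_h+(h+3)N+\Delta\le37$.
\end{proof}

\begin{proposition}\label{twelve}
If $M$ is nef, then $d\ge2N$ and $k\ge3d-12$. If also $k<3d$ and $d>50$, then $k=3d-12$ and $B$ is an envelope of conics.
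\end{proposition}

\begin{proof}
The first inequality follows from \eqref{degree}. Lemma~\ref{formula} reads
\[
3d-k=12-12q-3(M^2-4p_g).
\]
The last bracket is non-negative, by Proposition~\ref{slope} if $p_g>0$ and by nefness if $p_g=0$. Hence $k\ge3d-12$.

Let $k<3d$ and $d>50$. Then $q=0$ and $M^2-4p_g\le3$, so $p_g=0$ by Proposition~\ref{slope}. Suppose that $1\le M^2\le3$, and let $Z$ be the moving part of $|M|$. If $|Z|$ maps $X$ onto a surface, then $h^0(M)\le Z^2+2\le M^2+2$. If it is composed of a pencil, then $h^0(M)-1\le M\cdot Z\le M^2$, as $M$ is big. Since $h^0(M)=1+M\cdot L/2$, we conclude that $M\cdot L\le2M^2+2$. The Hodge index theorem gives $N\le(M\cdot L)^2/M^2$. For $M^2=1,2,3$, formula \eqref{degree} then yields $d\le36,42,50$, respectively, a contradiction.

Thus, $M^2=0$ and $k=3d-12$. If $M\cdot L=0$, then $M\equiv0$, so $X$ is a del Pezzo surface of degree $N$ and $d=2N\le18$. Hence $M\cdot L>0$, and Lemma~\ref{conics} applies.
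\end{proof}

\subsection{End of the proofs}\label{s.proofs}

\begin{proof}[Proof of Theorem~\ref{th.simple}]
We may assume that $k<3d$. Pass to the curve $B'$ of Lemma~\ref{perturb}. Smoothing does not increase $k$ and does not decrease $\iota$. So $M$ is nef by Lemma~\ref{nef}, and Proposition~\ref{twelve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.bound}]
Let $B$ be special and $k\le3(d-2)/2$. Then $d^2-2\mu\ge4$ by \eqref{plucker}. Inequality \eqref{thirteen} would give $2d^2-39d+246\le0$, which has no real solutions. Hence $B$ has a simple covering. Let $B'$ be given by Lemma~\ref{perturb}, and let $M$ be the adjoint class of its covering.

If $M$ is not nef, then $\iota(B')=0$. Smoothing a singular point strictly increases $\iota$, so $B'=B$. Now \eqref{plucker} gives $k=3(d-2)/2+3g$. Thus, equality holds, $g=0$, and $B$ is an envelope of lines.

If $M$ is nef, then $3d-12\le k\le3(d-2)/2$ and $d\ge2N\ge6$. Hence $d=k=6$ and $N=3$. An irreducible sextic whose group maps onto $\SG3$ is of torus type \cite{D2}.
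\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.list}]
Envelopes are special, and hence so are their degenerations. Conversely, let $B$ be special. Regularity gives $\kappa<6d$, so $B$ has a simple covering for large $d$, by Theorem~\ref{th.reduction}. If $B$ is cuspidal and $d>50$, the same follows from Theorem~\ref{th.Fischer}, since $13k<39d<d^2$. Let $B'$ be given by Lemma~\ref{perturb}. If its adjoint class is nef, $B'$ is an envelope of conics by Proposition~\ref{twelve}. Otherwise, $\iota(B')=0$, and \eqref{plucker} gives $4-4g(B')=d^2-2\mu(B')>0$. Then $B'$ is an envelope of lines by Lemma~\ref{nef}.
\end{proof}

\section{Equisingular strata of regular curves}\label{S.strata}

In this section, we study the components of the strata of regular cuspidal curves and their stable symmetries.

\subsection{Families of conics}
Fix $N\ge4r$ and $1\le j\le r$. Choose distinct points $t_1,\dots,t_j$ and $t'_1,\dots,t'_{2(r-j)}$ of $\PP^1$, general lines $\ell_1,\dots,\ell_j$, and general points $p_1,\dots,p_{2(r-j)}$ of $\PP^2$. Consider the forms $Q(t;x)$ of bidegree $(N,2)$ on $\PP^1\times\PP^2$ such that
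\begin{itemize}
\item $Q(t_i;\cdot)$ is a multiple of $\ell_i^2$, and
\item the surface $Q=0$ is singular at each point $(t'_i,p_i)$.
\end{itemize}
These conditions are linear. They involve only the restriction of $Q$ to the divisor $\sum t_i+2\sum t_i'$, whose degree is at most $N-3$. For a general such form, let $X_j=\{Q=0\}$, and let $B_j\subset\PP^2$ be the curve defined by the discriminant of $Q$ with respect to $t$. Its degree is $d=4N-4$.

\begin{lemma}\label{construction}
The curve $B_j$ is irreducible and cuspidal, with $k=3d-12$ and $g=6N-9-2r$. The projection $X_j\to\PP^2$ is a simple covering whose only inessential points are $2r$ nodes. The smooth part of $X_j$ has first homology group $\Z_2^{j-1}$.
\end{lemma}

\begin{proof}
By interpolation, the binary form $Q(\cdot;x)$ at a given point $x$ is arbitrary, except that it vanishes at $t_i$ if $x\in\ell_i$ and has a double root at $t'_i$ if $x=p_i$. Away from the lines $\ell_i$ and points $p_i$, the map $x\mapsto Q(\cdot;x)$ is therefore transversal to the strata of the discriminant hypersurface. So there $B_j$ has only essential nodes and cusps. The points $\ell_i\cap\ell_{i'}$ are not on $B_j$.

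Along $\ell_i$, write $Q=(t-t_i)Q_1$ and apply the same argument to $Q_1$. At a point of $B_j\cap\ell_i$, there are two possibilities. Either $Q_1$ has one double root, distinct from $t_i$, and $B_j$ is smooth; or $t_i$ is a simple root of $Q_1$, which happens at exactly two points. In the latter case, in suitable local coordinates,
\[
Q=u_0z^2+ty+u_1t^2,
\]
where $u_0,u_1$ are units. Hence $X_j$ has an ordinary double point and $B_j$ has an inessential node. The same holds at $p_i$, where the quadratic part of $Q$ is general. This gives $2j+2(r-j)=2r$ inessential nodes.

The surface $X_j$ is normal and, being an ample divisor, connected. So its monodromy group is $\SG N$. If $B_j$ were a union of two curves, they would meet transversally. By \cite{OS}, their meridians would generate two commuting normal subgroups, which is impossible in $\SG N$. Thus, $B_j$ is irreducible.

The ramification curve $R$ is the intersection of two divisors of bidegree $(N-1,2)$. It has arithmetic genus $6N-9$ and $2r$ nodes, and it is birational to $B_j$. The cusps correspond to the intersection points of three divisors of bidegree $(N-2,2)$, so $k=12(N-2)$.

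Finally, the smooth part of $X_j$ is fibered over $\PP^1$, with general fiber a sphere. Its only multiple fibers are the $j$ double ones over the points $t_i$. Its fundamental group is therefore the orbifold group of the sphere with $j$ points of order two, whose abelianization is $\Z_2^{j-1}$.
\end{proof}

\begin{lemma}\label{unique}
The projection $R\to\PP^1$ defines the only base point free pencil of degree four on the normalization $\tilde B_j$.
\end{lemma}

\begin{proof}
The fiber of $R$ over $t$ is the intersection of the conics $Q(t;\cdot)$ and $\partial_tQ(t;\cdot)$. If $t\ne t_i,t'_i$, this pair can be prescribed arbitrarily, and the pairs with fewer than three common points have codimension two. Over $t_i$, the curve $R$ has two nodes. Over $t'_i$, it has a node and two more points. Hence every fiber of $\varphi\colon\tilde B_j\to\PP^1$ has at least three points, and $\varphi$ is not a composition of two double coverings.

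If $\psi$ is a map of degree four defining another pencil, then $(\varphi,\psi)$ is birational onto a curve of bidegree $(4,4)$. This gives $g\le9$, whereas $g=6N-9-2r\ge13$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.multi}}\label{s.multiplets}
The numbers of singular points follow from Lemma~\ref{construction}. A homeomorphism $(\PP^2,B_i)\to(\PP^2,B_j)$ transforms $X_i$ into a simple covering $X'$ of $B_j$ that is homeomorphic to $X_i$. It has degree $N$, and its only inessential points are $2r$ nodes. By the last statement of Lemma~\ref{construction}, it suffices to show that $X'\cong X_j$.

The degree and arithmetic genus of the ramification curve determine $M\cdot L$ and $M^2$. So these numbers are the same for $X'$ as for $X_i$, where $M$ has bidegree $(N-2,0)$. Thus, $M^2=0$ and $M\cdot L=2N-4>0$. The resolution of $X'$ has Picard number at least $2r+1\ge3$, so $M$ is nef by Lemma~\ref{nef}. As $K\cdot M<0$, one has $p_g=0$. As $b_1(X')=b_1(X_i)=0$, one has $q=0$. By Lemma~\ref{conics}, $X'$ is fibered in conics.

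The fibers meet the ramification curve in $(K+3L)\cdot F=4$ points. By Lemma~\ref{unique}, they cut out on $\tilde B_j$ the same pencil as the fibers of $X_j$. In either family, a general conic is tangent to $B_j$ at the four points of the corresponding divisor, and this determines the conic. So the two families coincide, and $X'$ is birational to $X_j$ over $\PP^2$. Both are normal and finite over $\PP^2$; hence they are isomorphic. \qed

\subsection{Stable symmetries}
A projective automorphism of $B$ is \emph{stable}, in the sense of \cite{D1}, if it extends to a continuous family of automorphisms of all nearby equisingular curves. Special regular curves exist in arbitrarily large degree. For cuspidal curves, the stable symmetries that accompany them in degree six do not.

\begin{proposition}
If a regular cuspidal curve has a nontrivial stable symmetry, then $d+d^*\le32$.
\end{proposition}

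\begin{proof}
We may assume that $d\ge4$. Then the symmetry groups of the curves of the stratum are finite, of bounded order. Take a stable symmetry $\sigma$ of prime order $p$. The tangent space $V$ of the stratum is the space of sections of a line bundle of degree $2g-2+3d-k$ on the normalization $\tilde B$, see \cite{GK}. By \eqref{plucker}, $2\dim V=d+d^*+3d-k$. If $\sigma$ has $\phi$ fixed points on $\tilde B$, the Riemann--Roch theorem on $\tilde B/\sigma$ gives
\[
\dim V^\sigma\le\frac{\dim V}p+\frac{(p-1)\phi}{2p}.
\]
By stability, each nearby curve is preserved by a conjugate of $\sigma$ close to $\sigma$. So the codimension of $V^\sigma$ is at most the dimension of the conjugacy class of $\sigma$.

If $\sigma$ has three distinct eigenvalues, this dimension is six, $p\ge3$, and $\phi\le6$. Hence $\dim V\le12$.

Otherwise, the dimension is four, and $\dim V\le8+\phi/2$. The fixed set of $\sigma$ consists of a line $\ell$ and a point $O$. The tangent to a fixed branch either is $\ell$ or contains $O$. If $\tau$ fixed branches are tangent to $\ell$, then $\phi\le d^*+\tau$ and $\phi\le d-\tau+2$. Therefore $d+d^*+1\le2\dim V\le17+(d+d^*)/2$.
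\end{proof}

\subsection{An open problem}
Theorems~\ref{th.list}--\ref{th.multi} suggest that $3d-12$ is the true threshold both for the theorem of Fulton and Deligne and for Harris's irreducibility theorem \cite{Ha}; for irreducibility with $k\le3$, see Kang \cite{Ka}. The following statement is not proved here.

\begin{conjecture}\label{conj}
If $k<3d-12$, the irreducible curves of degree $d$ with $n$ nodes and $k$ cusps form an irreducible or empty family. If, in addition, $\iota>0$, their fundamental group is cyclic.
\end{conjecture}

By Theorem~\ref{th.multi} and Lemma~\ref{construction}, both conclusions fail for $k=3d-12$ in infinitely many degrees.

\begin{thebibliography}{GLS}
\bibitem[Ba]{Ba} E. Bannai, \emph{Fundamental groups of the spaces of regular orbits of the finite unitary reflection groups of dimension 2}, J. Math. Soc. Japan 28 (1976).
\bibitem[D1]{D1} A. Degtyarev, \emph{Stable symmetries of plane sextics}, arXiv:0802.2336.
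\bibitem[D2]{D2} A. Degtyarev, \emph{Oka's conjecture on irreducible plane sextics}, J. London Math. Soc. 78 (2008).
\bibitem[D3]{D3} A. Degtyarev, \emph{Zariski $k$-plets via dessins d'enfants}, Comment. Math. Helv. 84 (2009).
\bibitem[De]{De} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien}, S\'em. Bourbaki, exp. 543.
\bibitem[Fi]{Fi} B. Fischer, \emph{Finite groups generated by 3-transpositions. I}, Invent. Math. 13 (1971).
\bibitem[FL]{FL} M. Friedman, M. Leyenson, \emph{On ramified covers of the projective plane I}, with an appendix by E. Shustin, arXiv:0903.3359.
\bibitem[Fu]{Fu} W. Fulton, \emph{On the fundamental group of the complement of a node curve}, Ann. of Math. 111 (1980).
\bibitem[GK]{GK} G.-M. Greuel, U. Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. 69 (1989).
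\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen, E. Shustin, \emph{Equisingular families of projective curves}, arXiv:math/0612310.
\bibitem[GM]{GM} R. Guralnick, K. Magaard, \emph{On the minimal degree of a primitive permutation group}, J. Algebra 207 (1998).
\bibitem[HS]{HS} J. I. Hall, S. Shpectorov, \emph{The spectra of finite 3-transposition groups}, arXiv:1809.03696.
\bibitem[Ha]{Ha} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986).
\bibitem[Ka]{Ka} P.-L. Kang, \emph{On the variety of plane curves of degree $d$ with $\delta$ nodes and $\kappa$ cusps}, Trans. Amer. Math. Soc. 316 (1989).
\bibitem[Ku]{Ku} Vik. S. Kulikov, \emph{On a Chisini conjecture}, arXiv:math/9803144.
\bibitem[LS]{LS} M. Liebeck, J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. 63 (1991).
\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{On the gonality and the slope of a fibered surface}, Adv. Math. 324 (2018).
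\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
\bibitem[OS]{OS} M. Oka, K. Sakamoto, \emph{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan 30 (1978).
\bibitem[To]{To} H. Tokunaga, \emph{Dihedral coverings of algebraic surfaces and their application}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[Xi]{Xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).
\bibitem[Z1]{Z1} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. 51 (1929).
\bibitem[Z2]{Z2} O. Zariski, \emph{On the Poincar\'e group of rational plane curves}, Amer. J. Math. 58 (1936).
\end{thebibliography}
\end{document}
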